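\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\op{D}^{\op{b}}(\op{coh}#1)}
\newcommand{\dsing}[1]{\op{D}_{\op{sg}}(#1)}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Derived Equivalence of BHK Mirrors]{A Short Proof that BHK Mirrors are Derived Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

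\begin{abstract}
We give a short proof of the theorem of Favero and Kelly that Berglund-H\"ubsch-Krawitz mirrors of hypersurfaces in the same toric variety are derived equivalent. All of the mirrors come from charts of one Landau-Ginzburg model, and a maximum principle locates its critical points. The proof covers every member of the mirror pencils and needs no Gorenstein hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1993, Berglund and H\"ubsch observed that one can often find a mirror of a Calabi-Yau hypersurface by transposing a matrix \cite{BH93}. They paired the polynomials
\[
F_A=\sum_{i=0}^n\prod_{j=0}^n x_j^{a_{ij}}
\qquad\text{and}\qquad
F_{A^T}=\sum_{j=0}^n\prod_{i=0}^n y_i^{a_{ij}}.
\]
Krawitz described the matching duality for groups of diagonal symmetries \cite{Kr09}. Chiodo and Ruan then showed that the resulting Berglund-H\"ubsch-Krawitz (BHK) pairs have mirror Hodge diamonds \cite{CR11}.

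Two polynomials in one linear system can have transposes with different weights, so a single family may have many BHK mirrors. These are birational \cite{Bor13,Sho14,Kel13,Cla13}, and Homological Mirror Symmetry predicts that they are derived equivalent. Favero and Kelly proved this when the original ambient space is Gorenstein Fano \cite[Theorem 1.3]{FK19}.

Their strategy, now called an exoflop after Aspinwall \cite{Asp15}, is to replace a mirror by a Landau-Ginzburg model, enlarge the model to a Geometric Invariant Theory (GIT) quotient, and vary the quotient. The difficulty is to show that the enlargement leaves the category unchanged. There are three earlier treatments of this step.

\begin{enumerate}[(1)]
\item In \cite{FK19}, the polynomial $F_A$ is joined to a Fermat polynomial by changes of one monomial, called cleaves. For each cleave, two triangulations are constructed and containments of radical ideals are proved by induction, separately for chains and for loops. Favero, Kaplan, and Kelly \cite{FKK23} give a version of this on affine Landau-Ginzburg models with maximal symmetry group, still one monomial and one type at a time.
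\item Doran, Favero, and Kelly \cite[Theorem 1.2 and \S2.2]{DFK18} compare smooth hypersurfaces in more general toric stacks. They use star subdivisions, and argue by weak factorization that the critical locus is connected.
\item Kelly and Malter \cite[\S3]{KM24} construct a categorical resolution. In the smooth case it is an equivalence provided that the larger category is smooth, proper, Calabi-Yau, and connected.
\end{enumerate}

We keep the exoflop strategy and the general theorems on which it rests, and we settle the difficult step by one elementary lemma (Lemma~\ref{lem: key}). A semistable point comes with a solution $\ell$ of a system of linear inequalities. The largest coordinate of $\ell$, relative to the weights, singles out a term of the superpotential that prevents any added point from being critical. All mirrors are treated at once, so there are no cleaves, triangulations, inductions, or chain and loop cases. Neither smoothness nor connectedness plays a role.

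\subsection{Precise Results}

The ground field $\kappa$ is algebraically closed of characteristic zero. Let $F_A$ be a Calabi-Yau Kreuzer-Skarke polynomial. Let $G$ be a group of diagonal symmetries of $F_A$ of determinant one which contains the exponential grading operator, and let $G^T_A$ be the dual group. These notions are recalled in Section~\ref{sec: background}. For $\mathbf b\in(\kappa^*)^{n+1}$ and $c\in\kappa$, put
\begin{equation}\label{eq: mirror}
f_A:=\sum_{j=0}^n b_j\prod_{i=0}^n y_i^{a_{ij}}+c\,y_0\cdots y_n,
\qquad
Z_A^{\mathbf b,c}:=\left[\frac{Z(f_A)\setminus\{0\}}{G^T_A\gm}\right].
\end{equation}
The BHK mirror of $(F_A,G)$ is the member with $\mathbf b=(1,\dots,1)$ and $c=0$.

\begin{theorem}[=Theorem~\ref{thm: main}]\label{thm: intro}
Let $(F_A,G)$ and $(F_{A'},G)$ be two such pairs, with the same weights and the same group. For all $\mathbf b\in(\kappa^*)^{n+1}$ and $c\in\kappa$,
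\[
\dbcoh{Z_A^{\mathbf b,c}}\cong\dbcoh{Z_{A'}^{\mathbf b,c}}.
\]
\end{theorem}

This contains Theorem 1.3 of \cite{FK19} and its extension to pencils, Corollary 5.15 of \cite{FK19}. For the BHK mirrors themselves, a statement without the Gorenstein hypothesis already appears in \cite{DFK18}. Our contribution is the proof, which also applies to singular members of the pencils in the non-Gorenstein case.

\subsection{Plan of the Paper}

Section~\ref{sec: background} fixes notation for BHK mirrors. Section~\ref{sec: categories} states the three general theorems that we quote, none of which concerns BHK mirrors. In Section~\ref{sec: torus} we write down a Landau-Ginzburg model that depends only on the weights and the group, and find a chart in it for each mirror. Section~\ref{sec: BHK} contains the proof of Theorem~\ref{thm: intro}, the application to Homological Mirror Symmetry, and an example.

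\section{Background}\label{sec: background}

We write $e_0,\dots,e_n$ for the standard basis of $\Q^{n+1}$, and set $\one:=(1,\dots,1)$ and $|v|:=\one\cdot v$. Fix an embedding $\exp:\Q/\Z\to\kappa^*$, and apply it to vectors coordinatewise.

\subsection{Kreuzer-Skarke Polynomials}

\begin{definition}
Let $A=(a_{ij})$ be a square matrix of nonnegative integers with rows $A_0,\dots,A_n$, and let $q\in\Q_{>0}^{n+1}$. We call $F_A=\sum_i x^{A_i}$ a \newterm{Kreuzer-Skarke polynomial with weights $q$} if $\det A\neq0$, $Aq=\one$, and the origin is the only critical point of $F_A$. It is \newterm{Calabi-Yau} if $|q|=1$.
\end{definition}

Throughout, we fix $q$ with $|q|=1$ and a finite diagonal group $G\subseteq \op{SL}_{n+1}$ containing the exponential grading operator $\exp(q)$. We call $A$ \newterm{admissible} if $F_A$ is a $G$-invariant Kreuzer-Skarke polynomial with weights $q$. We assume $n\geq2$. This loses nothing: in fewer variables, the only Calabi-Yau example whose transpose has positive weights is $x_0^2+x_1^2$.

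We need only the following easy part of the classification in \cite{KS92}.

\begin{lemma}\label{lem: shape}
The rows of an admissible matrix can be ordered so that each $x^{A_i}$ is either $x_i^{a_{ii}}$ or $x_i^{a_{ii}}x_j$ with $j\neq i$, where $a_{ii}\geq2$. Each column then has at most one nonzero entry off the diagonal.
\end{lemma}

\begin{proof}
Since $dF_A(e_i)\neq0$, some monomial of $F_A$ has the form $x_i^a$ or $x_i^ax_j$ with $j\neq i$. Here $a\geq2$, because $q_i+q_j<1$ for $i\neq j$. These $n+1$ monomials are distinct, so they are all the monomials of $F_A$.

Suppose that $x_i^ax_j$ and $x_k^{a'}x_j$ both occur, with $i,j,k$ distinct. Every other monomial vanishes to second order along the plane spanned by $e_i$ and $e_k$. On that plane $dF_A=(x_i^a+x_k^{a'})\,dx_j$, which has zeros away from the origin. This is a contradiction.
\end{proof}

We always order the rows in this way. Doing so only permutes the $y_i$ in \eqref{eq: mirror}.

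\subsection{Berglund-H\"ubsch-Krawitz Mirrors}

Let $A$ be admissible. The transpose $F_{A^T}$ has positive weights $r:=(A^T)^{-1}\one$, and Krawitz's dual group \cite{Kr09} is
\[
G_A^T:=\left\{\exp\left((A^T)^{-1}s\right)\ \middle|\ s\in\Z^{n+1},\ x^s\text{ is $G$-invariant}\right\}.
\]
Let $d$ be the least common denominator of the $r_i$. The group $G_A^T\gm\subseteq\gm^{n+1}$ in \eqref{eq: mirror} is generated by $G_A^T$ and the elements $(\sigma^{dr_0},\dots,\sigma^{dr_n})$ for $\sigma\in\gm$.

As in \cite{Bor13}, we encode $G$ by a lattice,
\[
N:=\{\ell\in\Q^{n+1}\mid \exp(\ell)\in G\}.
\]
It contains $\Z^{n+1}$ and $q$. A vector $s\in\Q^{n+1}$ pairs integrally with $N$ exactly when $s$ is integral and $x^s$ is $G$-invariant. For $\lambda=\exp((A^T)^{-1}s)$ we have $\lambda^{A\ell}=\exp(s\cdot\ell)$, and every element of finite order in $\gm^{n+1}$ has this form. Hence
\begin{equation}\label{eq: dual group}
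G_A^T=\{\lambda\in\gm^{n+1}\mid \lambda^{A\ell}=1\text{ for all }\ell\in N\}.
\end{equation}
The definition of $r$ also gives
\begin{equation}\label{eq: degree}
r\cdot A\ell=|\ell|.
\end{equation}
The polynomial $f_A$ is a combination of the monomials $y^{Ae_j}$ and $y^{Aq}=y_0\cdots y_n$. By \eqref{eq: dual group} and \eqref{eq: degree}, these are $G_A^T$-invariant of $r$-degree one. Therefore $G_A^T\gm$ rescales $f_A$ by the determinant character.

\section{Categories of Singularities}\label{sec: categories}

The \newterm{category of singularities} $\dsing{\mathcal X}$ of a quotient stack $\mathcal X$ is the Verdier quotient of $\dbcoh{\mathcal X}$ by the perfect complexes. We use three standard facts about it.

\begin{theorem}[Orlov]\label{thm: local}
Let $X\subseteq\A^k$ be a locally closed subscheme invariant under a closed subgroup $\Gamma\subseteq\gm^k$. If an invariant open subset $V\subseteq X$ contains the singular locus of $X$, then restriction gives an equivalence $\dsing{[X/\Gamma]}\cong\dsing{[V/\Gamma]}$.
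\end{theorem}

\begin{proof}
See \cite[Proposition 1.14]{Orl04}, whose proof applies because $[X/\Gamma]$ has enough locally free sheaves. An equivariant version for factorizations is in \cite[\S2]{FKK23}.
\end{proof}

Let $S\subseteq\gm^k$ be a closed subgroup with identity component $S^\circ$, and let $\theta$ be a character of $S^\circ$. The \newterm{semistable locus} $U_\theta\subseteq\A^k$ consists of the points at which some monomial of weight $\nu\theta$, for some integer $\nu\geq1$, is nonzero. We call $\theta$ \newterm{generic} if it lies in no proper subspace of $\op{Hom}(S^\circ,\gm)\otimes\Q$ spanned by weights of coordinates.

\begin{theorem}[Herbst-Walcher]\label{thm: VGIT}
Suppose that $S\subseteq\gm^k$ acts with determinant one. Let $w=uf$ be a nonzero $S$-invariant polynomial, where $u$ is a coordinate and $f$ does not involve $u$. Let an additional $\gm$ act with weight one on $u$ and trivially on the other coordinates. Then, up to equivalence,
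\[
\dsing{[Z(w)\cap U_\theta/S\times\gm]}
\]
is independent of the generic character $\theta$.
\end{theorem}

\begin{proof}
See \cite[Theorem 3]{HW12}, or the general results of \cite{BFK19,HL15}. This formulation is \cite[Theorem 4.4]{FK17}, since a generic character lies in the interior of a chamber of the secondary fan.
\end{proof}

\begin{theorem}[Orlov]\label{thm: LGCY}
Let $\Gamma\subseteq\gm^{n+1}$ be generated by a finite group and a one-parameter subgroup with positive weights. Let $f$ be a nonzero polynomial that $\Gamma$ rescales by the determinant character. Then
\[
\dbcoh{[(Z(f)\setminus\{0\})/\Gamma]}\cong\dsing{[Z(f)/\Gamma]}.
\]
\end{theorem}

\begin{proof}
This is the equivariant form of the Landau-Ginzburg/Calabi-Yau correspondence of \cite{Orl09}. We recall the usual derivation. Let $\Gamma$ act on a new coordinate $u$ by $\det^{-1}$, and apply Theorem~\ref{thm: VGIT} to $uf$. The two semistable loci are $\{u\neq0\}$ and $\{y\neq0\}$. The first gives the right side. The second gives the left side, by the theorem of Isik, Shipman, and Hirano \cite{Isi13,Shi12}, \cite[Proposition 4.8]{Hir17}.
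\end{proof}

\section{A Torus Action on Affine Space}\label{sec: torus}

Let $\Xi\subseteq\Z_{\geq0}^{n+1}$ be the finite set of exponents $m$ for which $m\cdot q=1$ and $x^m$ is $G$-invariant. It contains $\one$ and the rows of every admissible matrix. Following Clarke's construction of dual Landau-Ginzburg models \cite{Cla08}, we take an affine space $\A^\Xi$ with one coordinate $y_m$ for each $m\in\Xi$.

For $\ell\in N$, define a Laurent monomial by
\[
t^\ell:=\prod_{m\in\Xi}y_m^{m\cdot\ell}.
\]
In particular $t^q=\prod_m y_m$. Write $t_j:=t^{e_j}=\prod_m y_m^{m_j}$, and set
\[
w:=\sum_{j=0}^n b_jt_j+c\,t^q,
\qquad
S:=\{\gamma\in\gm^\Xi\mid t^\ell(\gamma)=1\text{ for all }\ell\in N\}.
\]
The polynomial $w$ is $S$-invariant, and $S$ acts with determinant one because $q\in N$. Each term of $w$ has degree one in $u:=y_{\one}$. Thus Theorem~\ref{thm: VGIT} applies, and for generic $\theta$ we obtain a single category
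\begin{equation}\label{eq: D}
\mathcal D:=\dsing{[Z(w)\cap U_\theta/\Gamma]},\qquad \Gamma:=S\times\gm.
\end{equation}
No matrix $A$ enters its definition.

Now let $A$ be admissible. Write $y_i:=y_{A_i}$ and $\Xi_A:=\Xi\setminus\{A_0,\dots,A_n\}$, and consider the chart
\[
V_A:=\{y_m\neq0\text{ for all }m\in\Xi_A\}=\A^{n+1}\times\gm^{\Xi_A}.
\]

\begin{lemma}\label{lem: chart}
The projection $S\to\gm^{\Xi_A}$ is surjective with finite kernel, and
\[
[Z(w)\cap V_A/\Gamma]\cong[Z(f_A)/G_A^T\gm].
\]
\end{lemma}

\begin{proof}
By \eqref{eq: dual group}, the kernel is the finite group $G_A^T$. Since $N$ has rank $n+1$, we have $\dim S\geq\#\Xi_A$, so the projection is surjective.

Hence $\Gamma$ acts transitively on the factor $\gm^{\Xi_A}$ of $V_A$. We may therefore set those coordinates equal to $1$, which turns $w$ into $f_A$, and replace $\Gamma$ by the stabilizer. As $u$ occurs in $t^\ell$ with exponent $|\ell|$, the stabilizer is
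\[
\{\lambda\in\gm^{n+1}\mid\text{there is $\tau\in\gm$ with }\lambda^{A\ell}=\tau^{|\ell|}\text{ for all }\ell\in N\}.
\]
The elements with $\tau=1$ form $G_A^T$. By \eqref{eq: degree}, the element $(\sigma^{dr_i})_i$ belongs to the stabilizer with $\tau=\sigma^d$, and every $\tau$ arises in this way. So the stabilizer is $G_A^T\gm$.
\end{proof}

By the lemma, the weights of the $y_m$ with $m\in\Xi_A$ form a basis of $\op{Hom}(S^\circ,\gm)\otimes\Q$. We can therefore choose integers $h_m>0$ such that the weight $\theta_A$ of the monomial $\prod_{m\in\Xi_A}y_m^{h_m}$ is generic. Put $U_A:=U_{\theta_A}$. This monomial has no zeros on $V_A$, so $V_A\subseteq U_A$.

\section{Derived Equivalence of the Mirrors}\label{sec: BHK}

\begin{theorem}\label{thm: main}
Fix $\mathbf b\in(\kappa^*)^{n+1}$ and $c\in\kappa$. For every admissible matrix $A$, the category $\dbcoh{Z_A^{\mathbf b,c}}$ is equivalent to $\mathcal D$. In particular, it is independent of $A$.
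\end{theorem}

\begin{proof}
Lemma~\ref{lem: key} below shows that $V_A$ contains the singular locus of $Z(w)\cap U_A$. Therefore
\begin{align*}
\dbcoh{Z_A^{\mathbf b,c}}
&\cong\dsing{[Z(f_A)/G_A^T\gm]}&&\text{by Theorem~\ref{thm: LGCY}}\\
&\cong\dsing{[Z(w)\cap V_A/\Gamma]}&&\text{by Lemma~\ref{lem: chart}}\\
&\cong\dsing{[Z(w)\cap U_A/\Gamma]}&&\text{by Theorem~\ref{thm: local}}\\
&\cong\mathcal D&&\text{by \eqref{eq: D}.}\qedhere
\end{align*}
\end{proof}

\subsection{A Maximum Principle}

\begin{lemma}\label{lem: key}
The polynomial $w$ has no critical point in $U_A\setminus V_A$.
\end{lemma}

\begin{proof}
Let $p\in U_A\setminus V_A$, and choose $m'\in\Xi_A$ with $y_{m'}(p)=0$. Set $h_m:=0$ when $m$ is a row of $A$.

Some monomial of weight $\nu\theta_A$ is nonzero at $p$. Its quotient by $\prod y_m^{\nu h_m}$ is trivial on $S^\circ$, so a power of this quotient is one of the characters defining $S$. The exponents of the monomial are therefore $\nu(h_m-m\cdot\ell)$ for some $\ell\in\Q^{n+1}$. Thus, for all $m\in\Xi$,
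\begin{equation}\label{eq: semistable}
m\cdot\ell\leq h_m,\quad\text{with equality if }y_m(p)=0.
\end{equation}

Choose $k$ so that $\alpha:=\ell_k/q_k$ is as large as possible. Since $m'\cdot\ell=h_{m'}>0$, we have $\alpha>0$. The vector $v:=q-\ell/\alpha$ has nonnegative entries, and $v_k=0$. As $m\cdot q=1$ for all $m\in\Xi$, condition \eqref{eq: semistable} gives:
\begin{enumerate}[(i)]
\item $A_i\cdot v\geq1$ for every $i$, with equality if $y_i(p)=0$;
\item $m\cdot v<1$ if $m\in\Xi_A$ and $y_m(p)=0$.
\end{enumerate}

We now use Lemma~\ref{lem: shape}. Since $A_k\cdot v\geq1$ and $v_k=0$, we must have $x^{A_k}=x_k^{a_{kk}}x_j$ with $j\neq k$ and $v_j\geq1$. Reading off the $j$th column of $A$ gives
\[
t_j=y_k\,g,\qquad\text{where}\quad g=y_j^{a_{jj}}\prod_{m\in\Xi_A}y_m^{m_j}.
\]
We have $A_j\cdot v\geq a_{jj}\geq2$, and $m\cdot v\geq1$ whenever $m_j>0$. By (i) and (ii), it follows that $g(p)\neq0$.

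Write $\partial_i:=\partial/\partial y_i$ for $0\leq i\leq n$. The term $c\,t^q$ is divisible by $y_{m'}$, so it does not contribute to any $\partial_iw(p)$. Among $t_0,\dots,t_n$, only $t_j$ and $t_k$ involve $y_k$, and $y_k^2$ divides $t_k$. So if $y_k(p)=0$, then
\[
\partial_kw(p)=b_j\,g(p)\neq0.
\]
If $y_k(p)\neq0$, then $b_jt_j(p)\neq0$. Since $A$ is invertible, at $p$ we have
\[
(y_0\partial_0w,\dots,y_n\partial_nw)^T=A\,(b_0t_0,\dots,b_nt_n)^T\neq0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm: main}. The application to Homological Mirror Symmetry in \cite[Theorem 1.4]{FK19} follows just as it does there. Let $\Lambda$ be the universal Novikov field, with parameter $Q$.

\begin{corollary}[Favero-Kelly]
Let $n\geq3$, $q=\one/(n+1)$, and $G=\langle\exp(q)\rangle$, and let $A$ be admissible. The split-closed derived Fukaya category of $Z(F_A)\subseteq\mathbb{CP}^n$ is equivalent, as a triangulated category, to $\dbcoh{Z_A^{\mathbf b,c}}$, where $\kappa=\Lambda$, $\mathbf b=(Q,\dots,Q)$, and $c=1$.
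\end{corollary}

\begin{proof}
For the Fermat polynomial, this is due to Seidel \cite{Sei15} when $n=3$ and to Sheridan \cite{She15} when $n\geq4$. The Fukaya category is independent of $A$ by Moser's theorem, and the derived category is independent of $A$ by Theorem~\ref{thm: main}.
\end{proof}

\begin{remark}\label{rem: subset}
The proof of Theorem~\ref{thm: main} is unchanged if $\Xi$ is replaced by a subset containing $\one$ and the rows of the matrices being compared.
\end{remark}

\subsection{An Example}

\begin{example}
Let $q=\frac17(1,1,2,3)$ and $G=\langle\exp(q)\rangle$, and take
\[
F_A=x_0^7+x_1^7+x_2^3x_0+x_3^2x_1,
\qquad
F_{A'}=x_0^7+x_1^7+x_2^2x_3+x_3^2x_1.
\]
The space $\PP(1,1,2,3)$ is not Gorenstein. No power of $x_2$ has degree $7$, so no sequence of cleaves turns $F_A$ into $F_{A'}$. The dual groups have orders $42$ and $28$ and are contained in $\gm$. The BHK mirrors are therefore the stacky K3 surfaces
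\begin{align*}
Z(y_0^7y_2+y_1^7y_3+y_2^3+y_3^2)&\subseteq\PP(4,3,14,21),\\
Z(y_0^7+y_1^7y_3+z^2+zy_3^2)&\subseteq\PP(4,3,14,7),
\end{align*}
where $z$, of weight $14$, is the coordinate attached to $x_2^2x_3$.

Keeping only the six monomials required by Remark~\ref{rem: subset}, we get
\[
w=u\,(y_0^7y_2+y_1^7y_3+y_2^3z^2+zy_3^2).
\]
The charts and the semistable loci are
\begin{align*}
V_A&=\{uz\neq0\},& U_A&=\{u\neq0,\ (y_0,y_1,z)\neq0\},\\
V_{A'}&=\{uy_2\neq0\},& U_{A'}&=\{u\neq0,\ (y_2,y_3)\neq0\}.
\end{align*}
Here Lemma~\ref{lem: key} can be seen directly. On $U_A\setminus V_A$, the derivatives $\partial w/\partial y_2=uy_0^7$ and $\partial w/\partial y_3=uy_1^7$ have no common zero. On $U_{A'}\setminus V_{A'}$, we have $\partial w/\partial z=uy_3^2\neq0$. Hence the two mirrors are derived equivalent.
\end{example}

\end{document}
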